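\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\title{A Truncation Proof of the Uniform Approximations\\
for the Subexponential M/G/1 Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olvera-Cravioto and Glynn approximated the tail $P(W>x)$ of the steady-state
waiting time of the M/G/1 queue with subexponential processing times, uniformly
in the traffic intensity as $x\to\infty$ and uniformly in $x$ in heavy traffic.
We give a short proof of their result that uses no large deviations theorem for
random walks. Truncating the terms of the Pollaczek-Khintchine sum at a level
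between $x/2$ and $x$ splits the tail exactly into two parts, one for each term
of the approximation. The first part is evaluated by a change of measure and
the second by the law of large numbers. We also correct a binomial coefficient
in the original formula, which matters for tails as light as $e^{-t^{2/3}}$.
\end{abstract}

\section{Introduction}

This paper concerns the steady-state waiting time $W$ of an M/G/1 queue with
traffic intensity $\rho$ and subexponential processing times. Two classical
approximations for $P(W>x)$ are
$$e^{-(1-\rho)x/\mu}\qquad\text{and}\qquad \frac{\rho}{1-\rho}\,\Fb(x),$$
where $F$ is the integrated tail distribution of the processing times and $\mu$
is its mean. The first applies when $\rho$ is near one and $(1-\rho)x$ is
bounded, and the second when $\rho$ is fixed and $x$ is large. Our purpose is
to give an elementary proof of the theorem of Olvera-Cravioto and Glynn
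\cite{OG}, which covers both regimes and everything between them.

The transition was described for regularly varying tails in \cite{OBG}, and for
a class that includes lognormal and Weibull tails in \cite{OG}. The proof in
\cite{OG} estimates each term of the Pollaczek-Khintchine series, using
Rozovskii's theorem on large deviations on the whole axis \cite{Roz} and a big
jump theorem from \cite{BK}. It then bounds the contribution of an intermediate
domain and sums the rest by Laplace's method. The closest later works are those
of Blanchet and Lam \cite{BL}, who combine \cite{Roz} with the uniform renewal
theory of \cite{BG}, and of Denisov and Kugler \cite{DK}, who construct sub- and
supermartingales and can treat general random walks. Both consider the heavy
traffic limit, define their exponent by truncating at a level of order
$1/(1-\rho)$, and arrive at formulas that differ from those of \cite{OG} and
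contain a convolution term.

The idea here is to truncate much higher, at a level $b\in[x/2,x]$. If the sum
reaches $x$ and the truncated sum does not, then exactly one term exceeds $b$.
This gives an identity with no error term (Lemma \ref{L.split}). The hypotheses
of \cite{OG} are strong enough for the Cram\'er-Lundberg method to remain sharp
at this truncation level, and it yields the exponential term of the
approximation. The event with one large term yields the other. No intermediate
domain appears. Apart from textbook facts, the only result we quote is Lorden's
bound on the mean overshoot \cite{Lor}.

The tools are not new. Truncation at a fraction of the level, followed by an
exponential bound, goes back to Fuk and Nagaev \cite{FN}. Lundberg exponents of
truncated heavy-tailed variables are used in \cite{CG,AP,JZ}, as well as in
\cite{BG,BL,DK}. Overshoot bounds are a standard device for geometric sums
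\cite{Kal}, and conditioning on all the terms but the largest is the idea of the
estimator of Asmussen and Kroese \cite{AK}. Our contribution is to combine them
so that they give exact asymptotics over the whole range.

One point in the statement needs care. The approximation involves a polynomial
that \cite{OG} describes as a certain Taylor expansion, but the coefficients
displayed there are off by one in a binomial index. We use the Taylor
expansion. Section \ref{S.printed} shows that the displayed version also
follows whenever it is true, and determines when it is false. References to
\cite{OG} are to the arXiv version.

\section{Model Description}\label{S.model}

Customers are served in order of arrival, their processing times are
distributed as $V$, and $0<\rho<1$. Let $X,X_1,X_2,\dots$ be iid with
distribution $F(t)=\int_0^tP(V>y)\,dy/EV$, and put $S_n=X_1+\dots+X_n$. By the
Pollaczek-Khintchine formula \cite{Asm} we may take $W=S_I$, where $I$ is
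independent of the $X_i$ and $P(I=n)=(1-\rho)\rho^n$ for $n\ge0$. Write
$\Fb=1-F=e^{-Q}$, let $q$ be the hazard rate of $F$, and set
$r=\limsup_{t\to\infty}tq(t)/Q(t)$. We assume throughout the hypothesis of
\cite{OG}.

\begin{assumption}\label{A}
(a) $r<1$. (b) $\liminf_{t\to\infty}tq(t)$ exceeds $2$ if $r=0$, and exceeds
$4/(1-r)$ if $r>0$.
\end{assumption}

Let $\mu$ and $\sigma^2$ be the mean and variance of $X$, and let
$$\kappa=2+\max\Big\{l\in\{0,1,\dots\}:\ \limsup_{t\to\infty}Q(t)/t^{l/(l+1)}>0\Big\}.$$
By Assumption \ref{A} we can fix $s\in(r,1)$, $\beta>2/(1-s)$ and $t_0>1$ such
that, on $[t_0,\infty)$,
\begin{equation}\label{eq:Q}
q(t)\le sQ(t)/t,\qquad Q(t)/t^s\ \text{is nonincreasing},\qquad Q(t)\ge\beta\log t .
\end{equation}
The second property follows from the first by differentiation. Since
$Q(t)=O(t^s)$, we have $(\kappa-2)/(\kappa-1)\le s$, that is,
$\kappa-1\le1/(1-s)<\beta/2$. Together with the maximality in the definition of
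$\kappa$, this gives
\begin{equation}\label{eq:kappa}
\kappa<\beta,\qquad EX^\kappa<\infty,\qquad Q(t)^\kappa=o(t^{\kappa-1}).
\end{equation}
Finally, $2^{s-1}\le1-(1-s)/2<1-1/\beta$, so we can fix constants $c,c_1$ with
\begin{equation}\label{eq:c}
c=2^{s-1}<c_1<1-1/\beta .
\end{equation}

\section{Main results}\label{S.main}

We begin with the thresholds of \cite{OG}. For $i=1,2$ let
$\omega_i(t)=t^2/(Q(t)\vee1)^i$ and
$\omega_i^{-1}(x)=\inf\{t\ge0:\omega_i(t)\ge x\}$. Put
$$d=\frac{\omega_1^{-1}(x)}{x},\qquad \gamma=\frac{Q(x)}{x},\qquad
K_r(x)=\begin{cases}\lfloor (x-\omega_2^{-1}(x))/\mu\rfloor\vee0,& r<1/2,\\
\lfloor\min\{\omega_2(x),x/(2\mu)\}\rfloor,& r\ge1/2.\end{cases}$$
Only the following properties of these functions will matter.

\begin{lem}\label{L.thresholds}
As $x\to\infty$,
\begin{enumerate}
\item[(a)] $\gamma K_r(x)\to\infty$, and eventually $x-\mu K_r(x)\ge\sqrt x$;
\item[(b)] $d\to0$, $\gamma=o(d)$, $xd^{\kappa+1}\to0$, and eventually $xd^2\ge\log x$.
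\end{enumerate}
\end{lem}

\begin{proof}
If $r<1/2$, then $Q(t)=o(\sqrt t)$, so $\sqrt x\le\omega_2^{-1}(x)=o(x)$. If
$r\ge1/2$, note that $\gamma\omega_2(x)=1/\gamma$ and $\gamma x=Q(x)$ both tend
to infinity. This gives (a). For (b), $y=\omega_1^{-1}(x)\ge\sqrt x$ satisfies
$y^2=xQ(y)$ when $x$ is large. Hence $d=Q(y)/y\to0$, $xd^2=Q(y)\ge\log x$ and
$xd^{\kappa+1}=Q(y)^\kappa/y^{\kappa-1}\to0$. Also
$\gamma\le(x/y)^sQ(y)/x=d^{2-s}$ by \eqref{eq:Q}.
\end{proof}

Next, let $\chi_j$ be the $j$th cumulant of $X$ and
$\Psi(z)=\sum_{j=1}^\kappa\chi_jz^j/j!$. Let
$Q_\kappa(t)=\sum_{j=2}^\kappa\lambda_jt^j/j!$, where $\lambda_2=-1$ and
$\lambda_3,\lambda_4,\dots$ are the Cram\'er coefficients of $(X-\mu)/\sigma$.
By the definition of the Cram\'er series \cite[Chapter VIII, \S2]{Pet},
\begin{equation}\label{eq:cramer}
Q_\kappa\Big(\frac{\Psi'(z)-\mu}{\sigma}\Big)=\Psi(z)-z\Psi'(z)+O(z^{\kappa+1}),\qquad z\to0 .
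\end{equation}
Define $\Lambda_\rho(t)=(1-t)\log\rho+\Pi(t)$, where $\Pi$ is the Taylor polynomial
\begin{equation}\label{eq:Pi}
\Pi(t)=\sum_{i=2}^\kappa\sum_{j=2}^i\frac{\lambda_j\mu^j}{j!\,\sigma^j}\binom{i-2}{i-j}t^i
=(1-t)\,Q_\kappa\Big(\frac{\mu t}{\sigma(1-t)}\Big)+O(t^{\kappa+1}).
\end{equation}
Let $u=u(\rho)$ be the smallest positive zero of $\Lambda_\rho'$, with
$u=\infty$ if there is none, and let $w=\min\{u,d\}$. The approximation is
$A_\kappa(\rho,x)=T+D$, where
$$T=\sum_{n=1}^{K_r(x)}(1-\rho)\rho^n\,n\Fb(x-n\mu),\qquad
D=\exp\Big\{\frac x\mu\Lambda_\rho(w)\Big\}.$$

\begin{thm}[{\cite[Theorem 3.4]{OG}}]\label{T.main}
Under Assumption \ref{A},
$$\lim_{x\to\infty}\ \sup_{0<\rho<1}\left|\frac{P(W>x)}{A_\kappa(\rho,x)}-1\right|=0
\qquad\text{and}\qquad
\lim_{\rho\nearrow1}\ \sup_{x>0}\left|\frac{P(W>x)}{A_\kappa(\rho,x)}-1\right|=0 .$$
\end{thm}

\begin{remark}
(i) Equation (3.7) of \cite{OG} has $\binom{i-1}{i-j}$ where \eqref{eq:Pi} has
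$\binom{i-2}{i-j}$. With that coefficient the theorem is true for $\kappa\le3$
and false for $\kappa\ge4$; see Proposition \ref{P.printed}.
(ii) Assumption \ref{A}(b) enters only through \eqref{eq:Q}. It can therefore be
weakened to $\liminf_{t\to\infty}Q(t)/\log t>2/(1-r)$.
\end{remark}

In \cite{OG}, Theorem \ref{T.main} is deduced from a companion approximation.
We do not need the companion, but we can recover it. Let $d_*=d$ if $\kappa=2$
and $d_*=\sqrt{x^{-1}\log x}$ if $\kappa>2$. With $Z$ standard normal, set
$Z_\kappa(\rho,x)=T+\Gamma_0+\Gamma_1$, where
\begin{align*}
\Gamma_0&=E\Big[\rho^{(x-\sigma Z\sqrt{x/\mu})/\mu};\ \sigma Z\le\sqrt{\mu x}\,d_*\Big],\\
\Gamma_1&=\frac{\sigma\sqrt x}{\sqrt{2\pi\mu}}\sum_{n:\ xd_*\le x-n\mu<xd}(1-\rho)\rho^n\,
\frac{e^{nQ_\kappa((x-n\mu)/(\sigma n))}}{x-n\mu}.
\end{align*}
The last sum is empty when $\kappa=2$.

\begin{thm}[{\cite[Theorem 3.2]{OG}}]\label{T.Z}
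Under Assumption \ref{A},
$$\lim_{x\to\infty}\ \sup_{0<\rho<1}\left|\frac{P(W>x)}{Z_\kappa(\rho,x)}-1\right|=0 .$$
\end{thm}

Section \ref{S.trunc} gives the splitting identity and matches the truncated
sum with $D$. Section \ref{S.proof} matches the remainder with $T$, which
completes the proof of Theorem \ref{T.main}. Section \ref{S.Z} derives Theorem
\ref{T.Z}, and Section \ref{S.printed} justifies Remark 1(i).

\section{Uniform asymptotics for the truncated sum}\label{S.trunc}

Write $\eps=1-\rho$ and $\nu=-\mu^{-1}\log\rho$. If a limit as $x\to\infty$
fails to be uniform in $\rho$, then it fails along some sequence of pairs
$(\rho,x)$ with
$$x\to\infty\qquad\text{and}\qquad \nu/\gamma\to L\in[0,\infty].$$
We fix a sequence with these two properties and omit its index. Unless stated
otherwise, limits are taken along it, inequalities hold from some index on, and
$C$ denotes a positive constant that does not depend on the index. Put
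$$b=\begin{cases}x,&L\le c,\\ x/2,&L>c,\end{cases}\qquad\qquad h=c_1\frac{Q(b)}{b}.$$
We will truncate at $b$ and use exponential moments of order at most $h$.
If $L\le c$, then $h=c_1\gamma$. If $L>c$, then $h\ge(c_1/c)\gamma$, because
$Q(x/2)\ge2^{-s}Q(x)$. In both cases, using \eqref{eq:kappa} for the last limit,
\begin{equation}\label{eq:h}
\liminf h/\gamma>\min\{L,1\},\qquad h\le2\gamma,\qquad xh^\kappa\to0 .
\end{equation}
Let $\xi_i=X_i\wedge b$ and $W^b=\xi_1+\dots+\xi_I$.

\begin{lem}\label{L.split}
$P(W>x)=P(W^b\ge x)+B$, where
$$B=\sum_{n\ge1}\eps\rho^n\,n\,E\big[\Fb(x-S_{n-1});\ S_{n-1}<x-b\big].$$
\end{lem}

\begin{proof}
Suppose that $I=n$ and $W\ge x>W^b$. Then some $X_i$ exceeds $b$, so the other
$\xi_j$ add up to less than $x-b\le b$, and none of them is truncated. Thus
$S_n-X_i<x-b$ and $S_n\ge x$. Conversely, these two inequalities imply
$W\ge x>W^b$, and they hold for at most one $i\le n$. Now use symmetry in $i$
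and the continuity of $F$.
\end{proof}

The next lemma contains all the integral estimates that we need. Let
$$\phi(y)=e^{hy}\Fb(y),\qquad
m(\alpha)=Ee^{\alpha\xi_1}=1+\alpha\int_0^be^{\alpha y}\Fb(y)\,dy .$$

\begin{lem}\label{L.phi}
\begin{enumerate}
\item[(a)] $\int_0^b(1+hy)^2\phi(y)\,dy\to\mu$. Hence
$m(\alpha)=1+\alpha(\mu+o(1))$ uniformly in $0\le\alpha\le h$.
\item[(b)] For $0\le y\le b$ we have $\phi(y)\le C(1+y)^{-\beta'}+\eta$, where
$\beta'>\kappa$ is a constant and $\eta=\eta(x)$ satisfies $xQ(x)^j\eta\to0$ for
every $j$.
\item[(c)] If $0<\ell<L$ is a constant and $\ell\gamma\le h$, then
$1-\rho m(\ell\gamma)$ and $1-\rho e^{\mu\ell\gamma}$ are at least $\eps/C$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Q},
\begin{equation}\label{eq:key}
hy\le c_1(y/b)^{1-s}Q(y),\qquad t_0\le y\le b .
\end{equation}
On this interval the integrand in (a) is at most
$(1+Q(y))^2e^{-(1-c_1)Q(y)}$, which is integrable because $\beta(1-c_1)>1$.
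Since $h\to0$, (a) follows by dominated convergence.

For (b), choose $\delta\in(0,1)$ with $\beta'=\beta(1-\delta^{1-s})>\kappa$. By
\eqref{eq:key}, $\phi(y)\le y^{-\beta'}$ on $[t_0,\delta b]$, and
$\phi(y)\le\eta:=e^{-(1-c_1)Q(\delta b)}$ on $[\delta b,b]$. Moreover
$Q(x)\le CQ(\delta b)$ and $x\le Ce^{Q(\delta b)/\beta}$, so
$xQ(x)^j\eta\to0$ by \eqref{eq:c}.

For (c), note that $\eps/\rho=e^{\mu\nu}-1\ge\mu\nu$. By (a),
$$1-\frac{1-\rho m(\ell\gamma)}{\eps}=\frac\rho\eps\big(m(\ell\gamma)-1\big)
\le\frac{\ell\gamma(\mu+o(1))}{\mu\nu}\to\frac\ell L<1 .$$
The same computation applies to $e^{\mu\ell\gamma}=1+\ell\gamma(\mu+o(1))$.
\end{proof}

We now identify the exponent in $D$ as a Lundberg exponent. This is an instance
of Legendre duality.

\begin{lem}\label{L.dual}
As $\rho\nearrow1$, $u$ maximizes $\Lambda_\rho$ on a fixed neighborhood of the
origin, and
$$u=\frac{\sigma^2\nu}{\mu}+O(\nu^2),\qquad \Lambda_\rho(u)=-\mu\theta_*+O(\nu^{\kappa+1}),$$
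where $\theta_*\sim\nu$ is the root near zero of $\Psi(\theta_*)=-\log\rho$.
\end{lem}

\begin{proof}
Since $\Pi(t)=-\mu^2t^2/(2\sigma^2)+O(t^3)$, the function $\Lambda_\rho$ is
strictly concave on a fixed neighborhood of zero, and
$\Lambda_\rho'(t)=\mu\nu-\mu^2t/\sigma^2+O(t^2)$. This proves the claims about
$u$. Make the substitution $t=1-\mu/\Psi'(z)$, which is smooth and invertible
near zero. Then $\mu t/(\sigma(1-t))=(\Psi'(z)-\mu)/\sigma$, so
\eqref{eq:cramer} and \eqref{eq:Pi} give
$$\Lambda_\rho(t)=-\mu\theta_*-\frac{\mu}{\Psi'(z)}
\Big[\Psi(\theta_*)-\Psi(z)-(\theta_*-z)\Psi'(z)\Big]+O(z^{\kappa+1}).$$
The bracket is nonnegative, because $\Psi$ is convex near zero, and it vanishes
at $z=\theta_*$. Taking $t=u$ bounds $\Lambda_\rho(u)$ from above, and taking
$z=\theta_*$ bounds it from below. In both cases $z=O(\nu)$.
\end{proof}

We will use Lorden's inequality \cite[Theorem 1]{Lor} in the following form. If
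a random walk has iid steps $\xi_i\ge0$ with $0<E\xi_1^2<\infty$, then its
overshoot over any positive level has mean at most $E\xi_1^2/E\xi_1$.

\begin{prop}\label{P.trunc}
If $L\le1$, then $w=u$ and $P(W^b\ge x)\sim D$. If $L>1$, then $P(W^b\ge x)$ and
$D$ are both $o(\rho\Fb(x))$.
\end{prop}

\begin{proof}
{\bf Case 1:} $L\le1$. Here $\rho\to1$ and $u=O(\gamma)=o(d)$, so $w=u$. Since
$1/\rho=1+\mu\nu(1+o(1))$ and $\limsup\nu/h<1$, Lemma \ref{L.phi}(a) provides a
$\theta\in(0,h)$ with $\rho m(\theta)=1$. Under a new measure $\tilde P$, let the
$\xi_i$ be iid with law $\rho e^{\theta y}P(\xi_1\in dy)$. Let $\tau$ be the first
$n$ with $\xi_1+\dots+\xi_n\ge x$, and let $R=\xi_1+\dots+\xi_\tau-x$. Then
$$P(W^b\ge x)=P(I\ge\tau)=E\rho^\tau=e^{-\theta x}\,\tilde Ee^{-\theta R}.$$
Lorden's inequality and Lemma \ref{L.phi}(a) give
$$0\le1-\tilde Ee^{-\theta R}\le\theta\,\frac{\tilde E\xi_1^2}{\tilde E\xi_1}
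\le\frac{\theta E[\xi_1^2e^{\theta\xi_1}]}{E\xi_1}
\le\frac1{E\xi_1}\int_0^b(2hy+h^2y^2)\phi(y)\,dy\to0 .$$
Thus $P(W^b\ge x)\sim e^{-\theta x}$, and it remains to compare $\theta$ with
$\theta_*$. Expand $e^{\theta y}$ up to order $\kappa-2$ in the integral formula
for $m(\theta)$, and use $hy\ge1$ for $y\ge b$. By Lemma \ref{L.phi}(b) and
\eqref{eq:h},
$$\Big|m(\theta)-\sum_{j<\kappa}\frac{\theta^jEX^j}{j!}\Big|
\le Ch^\kappa\Big(\int_0^by^{\kappa-1}\phi(y)\,dy+\int_b^\infty y^{\kappa-1}\Fb(y)\,dy\Big)
\le Ch^\kappa(1+b^\kappa\eta)=o(1/x).$$
Taking logarithms, $-\log\rho=\log m(\theta)=\Psi(\theta)+o(1/x)$. Hence
$\theta=\theta_*+o(1/x)$, and Lemma \ref{L.dual} gives $\log D=-\theta x+o(1)$.

{\bf Case 2:} $L>1$. Fix $\ell$ with $1<\ell<\min\{L,c_1/c\}$. By Markov's
inequality and Lemma \ref{L.phi}(c),
$$P(W^b\ge x)\le e^{-\ell\gamma x}\sum_{n\ge1}\eps\big(\rho m(\ell\gamma)\big)^n
\le C\rho\Fb(x)^\ell .$$
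Since $0\le w\le d\to0$ and $\Pi\le0$ near zero, we also have
\begin{equation}\label{eq:Dsmall}
D\le\rho^{(1-d)x/\mu}=\rho\,e^{-\nu x(1+o(1))}\le\rho\Fb(x)^\ell .
\end{equation}
Both bounds are $o(\rho\Fb(x))$.
\end{proof}

\section{Proof of Theorem \ref{T.main}}\label{S.proof}

Write $T=T_1+T_2$, where $T_1$ collects the terms with $n\mu<x-b$. Apart from
the restriction $n\le K_r(x)$, the sum $T_1$ is $B$ with $S_{n-1}$ replaced by
$n\mu$. We show that this replacement is harmless and that $T_2$ is negligible.

\begin{prop}\label{P.jump}
If $L\le c$, then $B=T_1=0$. If $L>c$, then $B\sim T_1$ and
$T_1\ge(1+o(1))\rho\Fb(x)/\eps$.
\end{prop}

\begin{proof}
The first claim holds because $b=x$. Let $L>c$, so that $b=x/2$ and
$\eps\ge\gamma/C$. On $[0,x/2]$ the function $g(v)=Q(x)-Q(x-v)$ is Lipschitz with
constant $2\gamma$, by \eqref{eq:Q}. By \eqref{eq:Q} again, and the convexity of
$v\mapsto1-(1-v/x)^s$,
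\begin{equation}\label{eq:g}
0\le g(v)\le Q(x)\big(1-(1-v/x)^s\big)\le(2-1/c)\gamma v\le c\gamma v .
\end{equation}
Let $J$ be independent of the $X_i$, with $P(J=n)=\eps^2n\rho^{n-1}$ for $n\ge1$.
Then $B=(\rho\Fb(x)/\eps)\,EU$ and $T_1=(\rho\Fb(x)/\eps)\,EU'$, where
$$U=e^{g(S_{J-1})}\,1(S_{J-1}<x/2),\qquad U'=e^{g(\mu J)}\,1(\mu J<x/2,\ J\le K_r(x)).$$
Since $EJ\le2/\eps\le C/\gamma$, the variables $\gamma J$ are bounded in
probability, and
$$\gamma^2E(S_{J-1}-\mu J)^2\le\gamma^2(\sigma^2EJ+\mu^2)\to0 .$$
As $\gamma x$ and $\gamma K_r(x)$ tend to infinity, both indicators equal one
with probability tending to one. Hence $\liminf EU'\ge1$, and the two bounds on
$g$ show that $U-U'\to0$ in probability.

It remains to check uniform integrability. Fix $\ell$ with
$c<\ell<\min\{L,c_1/c\}$. No term is truncated on $\{S_{n-1}<x/2\}$, so
\eqref{eq:g} and Lemma \ref{L.phi}(c) give
$$EU^{\ell/c}\le\sum_{n\ge1}\eps^2n\big(\rho m(\ell\gamma)\big)^{n-1}
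=\Big(\frac{\eps}{1-\rho m(\ell\gamma)}\Big)^2\le C .$$
In the same way, $E(U')^{\ell/c}\le Ee^{\mu\ell\gamma J}\le C$. Since $\ell/c>1$,
we conclude that $EU-EU'\to0$.
\end{proof}

\begin{prop}\label{P.rest}
$T_2=o(D+T_1)$.
\end{prop}

\begin{proof}
Let $\alpha=\min\{\nu,\gamma\}$, so that $\alpha\le h$ by \eqref{eq:h}. For
$1\le n\le x/\mu$,
$$\eps n\rho^n\le C\rho\,Q(x)\,e^{-\alpha n\mu}.$$
Indeed, if $\nu\le2\gamma$, then $\eps n\le\nu x\le2Q(x)$. If $\nu>2\gamma$, then
$\eps n\rho^{(n-1)/2}\le\eps\sum_{j\ge0}\rho^{j/2}\le2$ and
$\rho^{1/2}\le e^{-\alpha\mu}$. Therefore, by Lemmas \ref{L.thresholds}(a) and
\ref{L.phi}(b),
$$T_2\le C\rho e^{-\alpha x}Q(x)\sum_{n:\ \sqrt x\le x-n\mu\le b}\phi(x-n\mu)
\le C\rho e^{-\alpha x}Q(x)\big(x^{-(\kappa-1)/2}+x\eta\big)=o(\rho e^{-\alpha x}),$$
where we used $Q(x)=o(x^{(\kappa-1)/\kappa})$. If $\alpha=\nu$, then
$e^{-\alpha x}=e^{x\Lambda_\rho(0)/\mu}\le D$, because $\Lambda_\rho$ increases on
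$[0,w]$. If $\alpha=\gamma$ infinitely often, then $L\ge1$, and at those indices
$\rho e^{-\alpha x}=\rho\Fb(x)\le CT_1$ by Proposition \ref{P.jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
By Lemma \ref{L.split},
$$P(W>x)-A_\kappa(\rho,x)=\big(P(W^b\ge x)-D\big)+(B-T_1)-T_2 .$$
By Propositions \ref{P.trunc}, \ref{P.jump} and \ref{P.rest}, each of the three
terms is $o(D+T_1)$, and hence $o(A_\kappa(\rho,x))$. This proves the first limit.

Given the first limit, it suffices to prove the second for $0<x\le x_0$, with
$x_0$ fixed. As $\rho\nearrow1$ we have $P(W>x_0)\to1$ and
$T\le\eps(x_0/\mu)^2\to0$. Also $D\to1$ uniformly in such $x$, since
$0\le w\le u\to0$.
\end{proof}

\section{Proof of Theorem \ref{T.Z}}\label{S.Z}

By Theorem \ref{T.main}, it is enough to show that
$\Gamma_0+\Gamma_1-D=o(T+D)$ along the sequence of Section \ref{S.trunc}.

{\bf Case 1:} $L>1$. We have $x^{-1/2}\le d_*\le d$, and $Q_\kappa\le0$ near zero.
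Hence $\Gamma_0+\Gamma_1\le C\rho^{(1-d)x/\mu}$. By \eqref{eq:Dsmall} and
Proposition \ref{P.jump}, this bound and $D$ are both $o(T)$.

{\bf Case 2:} $L\le1$. Put $k=\sqrt{\mu x}/\sigma$, $u_0=\sigma^2\nu/\mu$ and
$\zeta=k(d_*-u)$, and let $\Phi$ be the standard normal distribution function.
By Lemma \ref{L.thresholds}(b), $kd_*\to\infty$ and $k(d-u)\to\infty$. Completing
the square gives
$$\Gamma_0=D_0\,\Phi\big(k(d_*-u_0)\big),\qquad D_0=\exp\{-\nu x+k^2u_0^2/2\}.$$
If $\kappa=2$, then $u=u_0$, $D=D_0$ and $\Gamma_1=0$, and we are done. For
$\kappa>2$ we show that
\begin{equation}\label{eq:two}
\Gamma_0/D=\Phi(\zeta)+o(1),\qquad \Gamma_1/D=1-\Phi(\zeta)+o(1).
\end{equation}

At the indices where $u\le2d_*$, both $x\nu^3$ and $k\nu^2$ tend to zero. So
$D_0\sim D$ and $k(u-u_0)\to0$, and the first relation holds. At those where
$u>2d_*$, both $\zeta$ and $k(d_*-u_0)$ tend to $-\infty$. Since
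$\Phi(-z)=o(e^{-z^2/2})$ as $z\to\infty$, and $xd_*^3\to0$,
$$\Gamma_0=o\big(e^{-\nu x(1-d_*)-k^2d_*^2/2}\big)=o\big(e^{x\Lambda_\rho(d_*)/\mu}\big)=o(D),$$
and the first relation holds again.

For the second, let $p_n=1-n\mu/x$ and $z_n=k(p_n-u)$. By \eqref{eq:Pi}, the
limit $xd^{\kappa+1}\to0$, and Taylor's formula at $u$, we have uniformly over the
terms of $\Gamma_1$
$$\rho^ne^{nQ_\kappa((x-n\mu)/(\sigma n))}\sim e^{x\Lambda_\rho(p_n)/\mu}
=D\,e^{-(1+o(1))z_n^2/2}.$$
Since $u\sim\sigma^2\eps/\mu^2$, it follows that
$$\frac{\Gamma_1}{D}=(1+o(1))\,\frac{k\mu/x}{\sqrt{2\pi}}
\sum_{n:\ \zeta\le z_n<k(d-u)}\frac u{p_n}\,e^{-(1+o(1))z_n^2/2}.$$
The $z_n$ have spacing $k\mu/x\to0$, and $|u/p_n-1|\le|z_n|/(kd_*)$. By dominated
convergence this Riemann sum is $1-\Phi(\zeta)+o(1)$. This proves
\eqref{eq:two}, and so $\Gamma_0+\Gamma_1\sim D$. \qed

\section{The binomial coefficient}\label{S.printed}

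Let $\hat\Lambda_\rho$, $\hat u$, $\hat D$ and $\hat A_\kappa=T+\hat D$ be defined
as before, but with $\binom{i-1}{i-j}$ in \eqref{eq:Pi}, as displayed in
\cite{OG}. These coefficients arise in the proof of Lemma 6.1 of \cite{OG},
where the series of $(1-t)^{-j}$ is used for $(1-t)^{-(j-1)}$.

\begin{prop}\label{P.printed}
If $\kappa\le3$, Theorem \ref{T.main} also holds for $\hat A_\kappa$. If
$\kappa\ge4$, both of its limits fail for $\hat A_\kappa$.
\end{prop}

\begin{proof}
For $\kappa=2$ the two definitions agree. For $\kappa\ge3$,
$\hat\Lambda_\rho(t)-\Lambda_\rho(t)=-\mu^2t^3/(2\sigma^2)+O(t^4)$. As in Lemma
\ref{L.dual}, $\hat u\sim\sigma^2\nu/\mu$ maximizes $\hat\Lambda_\rho$ near zero
when $\rho\nearrow1$. Comparing the two polynomials at $u$ and at $\hat u$, we
find that if $L\le1$, then
$$\log(\hat D/D)\sim-\frac{\sigma^4}{2\mu^2}\,x\nu^3 .$$
When $\kappa=3$ this tends to zero, by \eqref{eq:kappa}. The bound
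\eqref{eq:Dsmall} and the argument for bounded $x$ apply to $\hat D$ unchanged,
so the first claim follows.

When $\kappa\ge4$, there is a sequence $x\to\infty$ with $\liminf x\gamma^3>0$.
Choose $\rho$ so that $\nu=c\gamma$. Then $\rho\to1$, $P(W>x)\sim D$ and
$T=T_2=o(D)$, while $\limsup\hat D/D<1$. Hence
$\limsup\hat A_\kappa(\rho,x)/P(W>x)<1$.
\end{proof}

For example, $\Fb(t)=\exp\{1-(1+t)^{3/4}\}$ has a bounded decreasing density, so
it is an integrated tail. It satisfies Assumption \ref{A} with $r=3/4$ and
$\kappa=5$, and for this queue the correction is necessary.

\end{document}
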